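\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Inf}{\mathfrak{Infl}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
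\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[The Newton polytope of a singular hypersurface]{THE NEWTON POLYTOPE OF A SINGULAR HYPERSURFACE AND THE OPTIMAL EXERTION THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of multiplicity $m$ on a planar curve over a valuation field has a region of influence in the subdivision of the Newton polygon $\Delta$. Kalinin proved that its area is at least $\frac38m^2$ if the lattice width of $\Delta$ is at least $m$.

In equal characteristic we find the asymptotically optimal bound for every Newton polytope and in every dimension $n$: it is the asymptotic number of independent conditions imposed by the point. For curves it equals $\frac12m^2$ once the width is at least $\frac43m$. In characteristic zero, width at least $m$ forces the volume to be at least $\frac{n+1}{2^nn!}m^n$ up to an absolute constant factor, and this order is best possible.
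\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be a valuation field whose valuation is trivial on the prime field $\FF\subset\KK$. Puiseux series over an arbitrary field are the main example. Take a hypersurface $C\subset(\KK^*)^n$ defined by a Laurent polynomial
\[
F=\sum_{\alpha}a_\alpha x^\alpha
\]
with an $n$-dimensional Newton polytope $\Delta$. The numbers $\val(a_\alpha)$ determine a subdivision of $\Delta$ and the dual tropical hypersurface $\Trop(C)$. How large a part of this subdivision is affected by a point $p\in C$ of multiplicity $m$?

For $n=2$, Kalinin \cite{K1} attached to $P=\Val(p)$ a union of faces $\Inf(P)$, the \emph{region of influence}. His Exertion Theorems say that, if the minimal lattice width $\omega(\Delta)$ is at least $m$, then
\begin{equation}\label{eq_old}
\area(\Inf(P))\geq cm^2,
\end{equation}
where $c=\frac12$ if $P$ is not a vertex of $\Trop(C)$ and $c=\frac38$ if it is. At a vertex he reaches $\frac12$ only by counting the face dual to $P$ twice. In the present paper every face is counted once.

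Let $\rho(\Delta,m)$ be the limit of $k^{-n}$ times the number of independent linear conditions that a point of multiplicity $km$ imposes on polynomials supported in $k\Delta$. We prove, for all $n$ and with no assumption on the width, that
\begin{equation}\label{eq_main}
\vol(\Inf(P))\geq\rho(\Delta,m).
\end{equation}
This bound is asymptotically attained for every pair $(\Delta,m)$ that occurs (Theorems \ref{th_main} and \ref{th_opt}). It has the following explicit consequences.

\begin{itemize}
\item For $n=2$ and $\omega=\omega(\Delta)\geq m$ the area is at least $\frac12m^2-\frac18\max(4m-3\omega,0)^2$, and this function is optimal (Theorem \ref{th_plane}). So $\frac38$ is the right constant only for $\omega=m$.
\item For an irreducible curve the area is at least $\frac12m^2$, unless $\Inf(P)$ is the whole of $\Delta$ (Corollary \ref{cor_nef}).
\item For all $n$, in characteristic zero, $\omega(\Delta)\geq m$ implies that the volume is at least $\frac1{300}M_nm^n$, where
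\[
M_n=\frac{n+1}{2^n\,n!},\qquad M_2=\frac38 .
\]
For large $n$ the factor $\frac1{300}$ can be replaced by $\frac16$, and it can never exceed $1$ (Theorem \ref{th_width}).
\end{itemize}

Unlike \eqref{eq_old}, which also holds for a weaker, purely tropical notion of multiplicity, our estimates need an algebraic $m$-fold point. Section \ref{sec_disc} shows that neither this hypothesis nor the one on $\KK$ can be dropped.

Tropical singular points were studied earlier for $m=2$ in \cite{MMS1,MMS2,DT}. Regions of influence in higher dimension were introduced in \cite{K2}, where an extension to $n\geq3$, $m>2$ is anticipated but not carried out. The number $\rho$ is related to Seshadri constants of toric varieties, which are compared with the lattice width in \cite{AI,Ito}. The inequality $\vol(\Delta)\geq M_n\,\omega(\Delta)^n$ was conjectured by Makai. Lian and Xue \cite{LX} recently deduced it from the symmetric Mahler inequality of OpenAI \cite{OAI}. It does not imply Theorem \ref{th_width}, because $\rho(\Delta,m)$ can be much smaller than $\vol(\Delta)$, but our proof adapts the methods of both papers.

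\section{Preliminaries}

\subsection{Tropical hypersurfaces}
As in \cite{K1}, the valuation satisfies $\val(a+b)\leq\max(\val a,\val b)$, and $\Val$ denotes $\val$ applied to each coordinate. Let $\phi$ be the least concave function on $\Delta$ with $\phi(\alpha)\geq\val(a_\alpha)$ for all $\alpha$. For $X\in\RR^n$, let $d(X)$ be the set where $\phi+\langle X,\cdot\rangle$ attains its maximum. The sets $d(X)$ are the \emph{cells} of the subdivision, and $\Trop(C)=\{X\mid\dim d(X)\geq1\}$.

The dual of a cell $\sigma$ is the polyhedron $\sigma^*=\{X\mid d(X)\supset\sigma\}$. Edges are dual to the facets of $\Trop(C)$, and $n$-dimensional cells to its vertices. The substitution $x_i\mapsto p_ix_i$ translates $\Trop(C)$ and preserves the subdivision. In the proofs we therefore take $p=\one=(1,\dots,1)$ and $P=0$.

For a convex body $B$ put $w_B(\xi)=\max_{x,y\in B}\langle\xi,x-y\rangle$. The \emph{minimal lattice width} $\omega(B)$ is the minimum of $w_B$ on $\ZZ^n\setminus\{0\}$.

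\subsection{The conditions imposed by an $m$-fold point}
For a bounded set $A\subset\RR^n$ and a real $t$, let $\cI(A,t)$ be the space of Laurent polynomials over $\FF$ that are supported in $A$ and have multiplicity at least $t$ at $\one$. Put
\[
r(A,t)=|A\cap\ZZ^n|-\dim\cI(A,t).
\]
This number is monotone in $A$ and $t$ and invariant under affine automorphisms of $\ZZ^n$. Adding a lattice point to $A$ raises it by at most one.

Since $x^\alpha=\sum_\gamma\binom\alpha\gamma(x-\one)^\gamma$, the number $r(A,t)$ is the dimension of the space of functions on $A\cap\ZZ^n$ spanned by the $\binom\alpha\gamma$ with $|\gamma|<t$. We call these functions \emph{polynomials of degree $<t$}. In characteristic zero they are the usual ones.

\begin{defi}
For a convex body $B\subset\RR^n$ and $t\geq0$, put $\rho(B,t)=\lim_{k\to\infty}k^{-n}r(kB,kt)$.
\end{defi}

\begin{lemma}\label{lem_body}
The limit exists, is invariant under real translations of $B$, and satisfies $\rho(sB,st)=s^n\rho(B,t)$. There is a convex body $O\subset\RR_{\geq0}^n$ with $0\in O$ and $\vol O=\vol B$ such that
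\[
\rho(B,t)=\vol\{y\in O\mid y_1+\dots+y_n\leq t\}.
\]
In particular, $\rho(B,t)^{1/n}$ is concave in $t$.
\end{lemma}

\begin{proof}
A bounded change of $k$, or a translation of $kB$, changes $r(kB,kt)$ by $O(k^{n-1})$. So invariance and homogeneity follow once the limit exists along the integers, and we may assume that $0$ is an interior point of $B$.

Expand the non-zero Laurent polynomials supported in $kB$ in powers of $x-\one$. Let $\Gamma_k$ be the set of their lowest exponents in the graded lexicographic order. Then $|\Gamma_k|=|kB\cap\ZZ^n|$, and exactly $r(kB,kt)$ elements $\gamma\in\Gamma_k$ have $|\gamma|<kt$. Also $\Gamma_k+\Gamma_l\subset\Gamma_{k+l}$, the elements of $\Gamma_k$ have size $O(k)$, and $0,e_1,\dots,e_n\in\Gamma_k$ for large $k$.

For any sets with these last three properties, $k^{-n}|\Gamma_k|$ tends to the volume of the convex body $O=\overline{\bigcup\Gamma_k/k}$ \cite[Proposition 2.1]{LM}. We apply this to $\Gamma_k$ and to $\Gamma_k\cap\{|\gamma|<kt\}$. Concavity follows from the Brunn--Minkowski inequality.
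\end{proof}

Let $L$ be the ample class on the toric variety of $\Delta$, and let $E$ be the exceptional divisor of the blow-up at $\one$. Then $n!\,\rho(\Delta,m)=L^n-\vol(L-mE)$. In particular, $\rho(\Delta,m)=m^n/n!$ if $L-mE$ is nef.

\subsection{A lemma about slices}
List a finite set $A\subset\ZZ^n$ as $\alpha_1,\alpha_2,\dots$. Let $Q_i$ be a polynomial of the least possible degree $\delta_i$ that vanishes at $\alpha_1,\dots,\alpha_{i-1}$ but not at $\alpha_i$. By Gaussian elimination, the $Q_i$ with $\delta_i<t$ form a basis of the polynomials of degree $<t$ on $A$, and
\begin{equation}\label{eq_newton}
r(\{\alpha_1,\dots,\alpha_j\},t)=\#\{i\leq j\mid\delta_i<t\}.
\end{equation}

\begin{lemma}\label{lem_slices}
Let $A'\subset\ZZ^n\times\ZZ^{n'}$ be finite, and let $A'_i\subset\ZZ^{n'}$ be its fiber over $\alpha_i$. Then $r(A',t)\geq\sum_ir(A'_i,t-\delta_i)$. Equality holds if $A'$ is a product $A\times A''$.
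\end{lemma}

\begin{proof}
Multiply each $Q_i$ by polynomials that give a basis in degree $<t-\delta_i$ on $A_i'$. The products have a block triangular matrix of values, so they are independent. If $A'=A\times A''$, they span the polynomials of degree $<t$ on $A'$, by the basis property of the $Q_i$.
\end{proof}

\section{Formulation of main theorems}

\subsection{Influenced sets}
\begin{defi}
Consider the union of those closed facets of $\Trop(C)$ whose affine hull contains $P$. Let $TC(P)$ be the connected component of $P$ in this union. The \emph{region of influence} $\Inf(P)$ is the union of the cells $d(V)$ over the vertices $V\in TC(P)$.
\end{defi}

For $n=2$ the set $TC(P)$ is the union of the long edges through $P$, so we recover the region of \cite{K1}. For $n\geq3$ our region is contained in the one defined in \cite{K2}, so our lower bounds hold for that region too.

\subsection{Exertion Theorems}
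In all the statements below, $p$ is a point of multiplicity $m\geq1$ on $C$, and $P=\Val(p)$.

\begin{theo}[Exertion Theorem for hypersurfaces]\label{th_main}
We have $\vol(\Inf(P))\geq\rho(\Delta,m)$.
\end{theo}

\begin{theo}[Optimality]\label{th_opt}
For each integer $k\geq1$ there is a hypersurface over the field of rational functions $\FF(\varpi)$, with Newton polytope $k\Delta$ and a point of multiplicity $km$, such that the region of influence of this point has volume $k^n(\rho(\Delta,m)+o(1))$.
\end{theo}

\begin{cor}\label{cor_nef}
\begin{enumerate}
\item If $\Delta$ contains a translate of $m\cdot\conv(0,e_1,\dots,e_n)$, then $\vol(\Inf(P))\geq m^n/n!$.
\item If $p$ is an isolated singular point, then $\vol(\Inf(P))\geq(m-1)^n/n!$.
\item If $n=2$ and $F$ is absolutely irreducible, then $\area(\Inf(P))\geq\frac12m^2$ or $\Inf(P)=\Delta$.
\end{enumerate}
\end{cor}

\begin{theo}[Admissible curves]\label{th_plane}
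If $n=2$ and $\omega=\omega(\Delta)\geq m$, then
\[
\area(\Inf(P))\geq\tfrac12m^2-\tfrac18\max(4m-3\omega,0)^2.
\]
This is asymptotically attained for every rational ratio $\omega/m\geq1$.
\end{theo}

\begin{theo}[Admissible hypersurfaces]\label{th_width}
If $\operatorname{char}\KK=0$ and $\omega(\Delta)\geq m$, then $\vol(\Inf(P))\geq\frac1{300}M_nm^n$. For all sufficiently large $n$ we have $\vol(\Inf(P))\geq\frac16M_nm^n$.
\end{theo}

\begin{ex}\label{ex_simplex}
The polynomial $W_n=x_1+\dots+x_n+(x_1\cdots x_n)^{-1}-(n+1)$ has a double point at $\one$. Its Newton polytope $T_n$ has minimal lattice width $2$ and volume $(n+1)/n!$. So for even $m$ the hypersurface $W_n^{m/2}=0$ has $\omega(\Delta)=m$ and $\vol(\Inf(P))=M_nm^n$. For $n=2$ this is the extremal example of \cite{K1}.
\end{ex}

\section{Two analytic lemmata}

This section is needed only for Theorem \ref{th_width}. The first lemma bounds $\rho$ from below by a volume in phase space, and the second one estimates such volumes.

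\subsection{Polynomials with a prescribed local frequency}
The next proof is a trace argument in the manner of Landau \cite{Lan}. The function $\tau$ is modelled on the dual of the Baran metric.

\begin{lemma}\label{lem_freq}
Let $\FF=\QQ$, and let $B\subset\RR^n$ be a convex body. Let $\ell_1,\dots,\ell_J$ be affine functions with $|\ell_j|\leq1$ on $B$, whose linear parts $\ell'_j$ span $(\RR^n)^*$. Put
\[
\tau(x,\xi)=\inf\Big\{\sum|\lambda_j|\sqrt{1-\ell_j(x)^2}\ \Big|\ \sum\lambda_j\ell_j'=\xi\Big\}.
\]
If no two points of an open set $U\subset\RR^n$ are congruent modulo $2\pi\ZZ^n$, then
\[
\rho(B,t)\geq(2\pi)^{-n}\vol\{(x,\xi)\in B\times U\mid\tau(x,\xi)<t\}.
\]
\end{lemma}

\begin{proof}
In the Hilbert space of complex functions on $kB\cap\ZZ^n$, let $\Pi$ be the orthogonal projection onto the polynomials of degree $<kt$. Let $R$ run over the half-open cubes of a fixed grid that lie in $B$. Put $v_{R,\xi}(\alpha)=1_R(\alpha/k)e^{i\langle\xi,\alpha\rangle}$. By Parseval's identity, $\sum_R\int_U|\langle f,v_{R,\xi}\rangle|^2d\xi\leq(2\pi)^n\|f\|^2$ for every $f$. Summing over an orthonormal basis of the image of $\Pi$ gives
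\begin{equation}\label{eq_trace}
r(kB,kt)\geq(2\pi)^{-n}\sum_R\int_U\|\Pi v_{R,\xi}\|^2\,d\xi .
\end{equation}
Call $\xi$ \emph{good for $R$} if $\xi=\sum\lambda_j\ell_j'$ with $\sum|\lambda_j|\sup_R(1-\ell_j^2)^{1/2}<t$. We claim that then $k^{-n}\|\Pi v_{R,\xi}\|^2\to\vol R$.

Choose smooth functions $\chi_j:[-1,1]\to[0,1]$, equal to $1$ on $\ell_j(R)$, and numbers $t_j$ with $\sum t_j<t$, such that $t_j>|\lambda_j|\sqrt{1-q^2}$ for $q\in\supp\chi_j$. Consider the $l$-th Fourier coefficient of the even function $\chi_j(\cos\vartheta)e^{ik\lambda_j\cos\vartheta}$. If $|l|\geq kt_j$, the derivative of $\vartheta-(k\lambda_j/l)\cos\vartheta$ is uniformly bounded away from zero on the support. Two integrations by parts show that the coefficient is $O(l^{-2})$, uniformly in $k$. Hence $\chi_j(q)e^{ik\lambda_jq}$ differs on $[-1,1]$ by $O(1/k)$ from a polynomial in $q$ of degree at most $kt_j$.

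Put $\chi=\prod\chi_j\circ\ell_j$ and multiply these approximations. We find that $\chi(\alpha/k)e^{i\langle\xi,\alpha\rangle}$ differs on $kB$ by $O(1/k)$ from a polynomial of degree at most $k\sum t_j$. Now multiply by $Q(\alpha/k)$, where $Q$ is a fixed polynomial close to $1_R$ in $L^2(B)$. The degree stays below $kt$ for large $k$. Since $0\leq\chi\leq1$ and $\chi=1$ on $R$, the function $Q\chi$ is at least as close to $1_R$ as $Q$ is. So the distance from $v_{R,\xi}$ to the image of $\Pi$ is $o(k^{n/2})$, which proves the claim.

If $x$ is an interior point of $B$ and $\tau(x,\xi)<t$, then $\xi$ is good for all sufficiently small cubes containing $x$. Apply Fatou's lemma to \eqref{eq_trace}, first as $k\to\infty$ and then as the mesh tends to zero.
\end{proof}

\subsection{A weighted Mahler inequality}
The next proof follows the lens argument of \cite{OAI}, which is the case of a constant function $h$. We use a different lens in order to obtain a weight.

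\begin{lemma}\label{lem_lens}
Let the linear forms $b_1,\dots,b_J$ span $(\RR^d)^*$, and let $S=\{z\mid |b_j(z)|\leq1\text{ for all }j\}$. For $h_0>0$ put $h(q)=h_0+\sqrt{1-q^2}$ and
\[
N_z(\eta)=\min\Big\{\sum|\lambda_j|\,h(b_j(z))\ \Big|\ \sum\lambda_jb_j=\eta\Big\}.
\]
Then
\[
\int_S\int_{(\RR^d)^*}e^{-N_z(\eta)}\,d\eta\,dz\geq\Big(2\int_{-1}^1\frac{dq}{h(q)}\Big)^d\geq\Big(\frac4{h_0+\pi/4}\Big)^d .
\]
\end{lemma}

\begin{proof}
The second inequality is Jensen's. The double integral is continuous in the $b_j$. We may therefore assume that any $d$ of them are independent, and that at no point are $d+1$ of the numbers $|b_j|$ equal to $1$.

\emph{The lens.} Put $c=\frac1\pi\int_{-1}^1dq/h$. Define $q(\vartheta)$ on $[0,\pi]$ by $c\vartheta=\int_{q(\vartheta)}^1ds/h(s)$, and extend it to an even $2\pi$-periodic function. It is Lipschitz and has mean zero. On $(0,\pi)$ it is real-analytic, with $q'=-c\,h(q)$. Hence there is a function $\Phi$, holomorphic in the unit disc and continuous on its closure, with $\Phi(0)=0$ and $\operatorname{Re}\Phi(e^{i\vartheta})=q(\vartheta)$. The conjugate function is odd, and for $0<\vartheta<\pi$
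\[
\operatorname{Im}\Phi(e^{i\vartheta})=\frac{\sin\vartheta}\pi\int_0^\pi\frac{q(s)-q(\vartheta)}{\cos s-\cos\vartheta}\,ds>0 .
\]
So $\Phi$ is injective on the circle. It therefore maps the disc conformally onto a domain $D=\{q+iy\mid |q|<1,\ |y|<\beta(q)\}$. By reflection, the positive function $\beta$ is real-analytic on $(-1,1)$.

\emph{The mass estimate.} On $\Omega=\{Z\in\CC^d\mid b_j(Z)\in D\text{ for all }j\}$ define $f_j=(\Phi^{-1}\circ b_j)^\nu$, where $\nu$ is a positive integer. The sets $\{|f|\leq s\}$ with $s<1$ are compact, and $|f(Z)|\asymp|Z|^\nu$ near $0$. For a holomorphic map with these two properties, the monotonicity and comparison theorems for Lelong numbers \cite[Ch.~III, \S\S5, 7]{Dem} give
\[
\int_{|f|<1}\sum_{|I|=d}\Big|\det\frac{\partial(f_j)_{j\in I}}{\partial Z}\Big|^2\geq\nu^d\,\frac{\pi^d}{d!}.
\]
For $\zeta$ in the closed polydisc, let $Z_I(\zeta)$ be the solution of $b_j(Z)=\Phi(\zeta_j)$, $j\in I$. In the $I$-th term substitute $Z=Z_I(\zeta)$, where $\zeta_j=s_j^{1/(2\nu)}e^{i\vartheta_j}$ and $\vartheta_j\in[-\pi,\pi]$. This term is then at most $(\nu/2)^d$ times the measure of the set of $(s,\vartheta)$ with $s_j>0$, $\sum s_j<1$ and $Z_I(\zeta)\in\overline\Omega$. Divide by $\nu^d$ and let $\nu\to\infty$. Since $\overline\Omega$ is closed, the reverse Fatou lemma gives
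\begin{equation}\label{eq_mass}
\sum_I\vol\{\vartheta\in[-\pi,\pi]^I\mid Z_I(e^{i\vartheta})\in\overline\Omega\}\geq(2\pi)^d .
\end{equation}

\emph{The cones.} For $\vartheta$ counted in \eqref{eq_mass}, write $Z_I(e^{i\vartheta})=z+iy$, and let $\varepsilon_j$ be the sign of $\vartheta_j$. Then $z\in S$, and $y$ is a vertex of the polytope
\[
L_z=\{y\mid |b_j(y)|\leq\beta(b_j(z))\text{ for all }j\},
\]
with $\varepsilon_jb_j(y)=\beta(b_j(z))$ for $j\in I$. We say that $(I,\varepsilon)$ is \emph{feasible} at $z$ when these $d$ equations define a vertex of $L_z$. For fixed signs we pass from $\vartheta$ to $z$ by $b_j(z)=q(\vartheta_j)$. Then \eqref{eq_mass} yields
\begin{equation}\label{eq_cones}
\int_S\ \sum_{(I,\varepsilon)\text{ feasible}}\frac{|\det(b_j)_{j\in I}|}{\prod_{j\in I}h(b_j(z))}\,dz\geq(2\pi c)^d .
\end{equation}
If $d+1$ of the inequalities of $L_z$ become equalities at one point, then $z$ satisfies one of finitely many equations $\sum c_j\beta(b_j(z))=0$. These are real-analytic in the interior of $S$, and they fail at $z=0$ by our genericity assumption. Hence, for almost every $z$, the cones spanned by $(\varepsilon_jb_j)_{j\in I}$ with feasible $(I,\varepsilon)$ are the normal cones of $L_z$ at distinct vertices, and have disjoint interiors. The integral of $e^{-N_z}$ over such a cone is at least the corresponding summand of \eqref{eq_cones}.
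\end{proof}

\section{The proofs of the Exertion Theorems}

\subsection{Notation}
Recall that $p=\one$ and $P=0$. Call an edge of the subdivision \emph{level} if $\phi$ is constant on it. This happens exactly when the affine hull of the dual facet contains $0$.

A cell $\sigma$ that has a level edge is called \emph{near} if $\sigma^*\subset TC(P)$, and \emph{far} otherwise. If $\sigma'\subset\sigma$ and $\sigma'$ has a level edge, then $\sigma^*\subset\sigma'^*$, so the two cells are both near or both far. The cell $d(P)$ is near, and $\Inf(P)$ is the union of the near $n$-dimensional cells.

\subsection{Proof of Theorem \ref{th_main}}
We degenerate the toric variety according to the subdivision. The cells outside $\Inf(P)$ will produce polynomials of multiplicity $km$.

\emph{Step 1: splitting $F$.} The valuation filters the $\FF$-linear span of the coefficients $a_\alpha$ by subspaces. Choose a basis $(u_i)$ adapted to this filtration, and put $\mu_i=\val(u_i)$. Write $F=\sum u_iF_i$, where the $F_i$ have coefficients in $\FF$. Then
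\[
\val(a_\alpha)=\max\{\mu_i\mid\alpha\in\supp F_i\}.
\]
The conditions of multiplicity $m$ at $\one$ are linear equations over $\FF$, so $F_i\in\cI(\Delta,m)$ for each $i$.

From now on we use only the pairs $(F_i,\mu_i)$. The subdivision, its level edges and the cell $d(P)$ depend only on the signs of finitely many rational linear forms in the $\mu_i$. We may therefore make the $\mu_i$ rational and then rescale them, so that they are integers and $\phi$ has integer coefficients on each $n$-dimensional cell.

\emph{Step 2: the degeneration.} Over $R=\overline\FF[[\varpi]]$ consider the usual toric degeneration
\[
\cX=\operatorname{Proj}\bigoplus_{k\geq0}\ \bigoplus_{\alpha\in k\Delta\cap\ZZ^n}R\cdot\varpi^{-k\phi(\alpha/k)}x^\alpha ,
\]
with its ample line bundle $\cL=\mathcal O(1)$. It is integral, flat and projective over $R$, and its generic fiber is the toric variety of $\Delta$. The special fiber is the disjoint union of torus orbits $O_\sigma$, one for each cell. The closure $X_\sigma$ of $O_\sigma$ consists of the orbits of the faces of $\sigma$, and $\cL^n\cdot X_\sigma=n!\vol\sigma$ if $\dim\sigma=n$. The section $\varpi^{-\phi(\alpha)}x^\alpha$ has no zeros on $O_\sigma$ if $\alpha\in\sigma$, and vanishes on $O_\sigma$ otherwise.

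Each $s_i=\varpi^{-\mu_i}F_i$ is a section of $\cL$. Its restriction to $O_\sigma$ consists of the terms of $F_i$ with $\alpha\in\sigma$ and $\phi(\alpha)=\mu_i$. Let $\cB\subset\cX$ be the scheme of common zeros of the $s_i$.

Suppose that $\sigma$ has no level edge. Then $\phi|_\sigma$ attains its maximum at a single vertex $\alpha$, and $\phi(\alpha)=\mu_i$ for some $i$ with $\alpha\in\supp F_i$. This $s_i$ restricts to a monomial on $O_\sigma$, so $\cB\cap O_\sigma=\varnothing$.

Thus the special fiber of $\cB$ is the disjoint union of a part lying in the near orbits and a part lying in the far orbits. Both parts are closed, since a face of a near (far) cell is near (far) or has no level edge. As $\cB$ is proper over the complete ring $R$, the theorem on formal functions lifts this to a decomposition $\cB=\cB'\sqcup\cB''$ into closed subschemes, where $\cB'$ corresponds to the near part.

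The point $\one$ of the generic fiber lies in $\cB$ and specializes to a point of $O_{d(P)}$. Hence $\one\in\cB'$, and at this point the ideal $\mathfrak b$ of $\cB'$ is contained in the $m$-th power of the maximal ideal.

\emph{Step 3: the count.} Let $\pi:\cY\to\cX$ be the blow-up of $\mathfrak b$, with exceptional divisor $\mathcal D$, and put $\cM=\pi^*\cL(-\mathcal D)$. The scheme $\cY$ is integral, hence flat over $R$.

The $s_i$ give sections of $\cM$ that have no common zeros outside $\pi^{-1}(\cB'')$. Near $\pi^{-1}(\cB'')$ the map $\pi$ is an isomorphism and $\cM=\pi^*\cL$. So $\cM$ has non-negative degree on every curve in a fiber, whether or not that curve lies in $\pi^{-1}(\cB'')$. In other words, $\cM$ is nef on both fibers.

If an $n$-dimensional cell $\sigma$ is not near, then none of its faces is near, and $X_\sigma\cap\cB'=\varnothing$. Then $X_\sigma$ is a component of the special fiber of $\cY$, and $\cM^n\cdot X_\sigma=n!\vol\sigma$. By Kleiman's theorem, $\cM^n$ is non-negative on the other components. By flatness, on the generic fiber $Y$ of $\cY$ we get
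\[
\cM^n\cdot Y\geq n!\,\big(\vol\Delta-\vol\Inf(P)\big).
\]
Since $\cM$ is nef, $h^0(Y,\cM^k)=(\cM^n\cdot Y)\,k^n/n!+O(k^{n-1})$. Both facts about nef bundles hold in any characteristic \cite[Section VI.2]{Kol}. For large $k$ the sections of $\cM^k$ on $Y$ are sections of $\cL^k\otimes\mathfrak b^k$. They are thus polynomials supported in $k\Delta$, of multiplicity at least $km$ at $\one$. Therefore
\[
\vol\Delta-\rho(\Delta,m)=\lim k^{-n}\dim\cI(k\Delta,km)\geq\vol\Delta-\vol\Inf(P).\qed
\]

\begin{proof}[Proof of Corollary \ref{cor_nef}]
In case (1), the space of polynomials supported in $k\Delta$ contains, for a suitable monomial $x^\alpha$, all $x^\alpha(x-\one)^\gamma$ with $|\gamma|\leq km-n$. So $\rho(\Delta,m)=m^n/n!$.

In case (2), the sections $F$ and $x_i\,\partial F/\partial x_i$ of $L$ have multiplicity at least $m-1$ at $\one$, and no curve through $\one$ lies in all their zero sets. Hence $L-(m-1)E$ is nef, and $\rho(\Delta,m)\geq\rho(\Delta,m-1)=(m-1)^n/n!$.

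In case (3), $L-mE$ is the class of an irreducible curve. If its square is non-negative, it is nef and $\rho(\Delta,m)=\frac12m^2$. Otherwise its volume is zero and $\rho(\Delta,m)=\area\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th_opt}}
Put $A=k\Delta\cap\ZZ^n$ and $\cI=\cI(A,km)$. Choose an integer linear form $\ell$ such that $\ell$ and $\psi(\alpha)=\ell(\alpha)-\sum\alpha_i^2$ are injective on $A$ and order it in the same way. A large multiple of a generic form will do.

For non-zero $G\in\cI$, call the point of $\supp G$ with the least value of $\ell$ the \emph{lowest exponent} of $G$. Let $\Lambda$ be the set of all lowest exponents. Choose $G_\alpha\in\cI$ with lowest exponent $\alpha$ for each $\alpha\in\Lambda$; this gives a basis of $\cI$. With $\val(\varpi)=-1$, put
\[
F^{(k)}=\sum_{\alpha\in\Lambda}\varpi^{-\psi(\alpha)}G_\alpha .
\]
The powers of $\varpi$ are distinct, and $F^k\in\cI\otimes\KK$. So $F^{(k)}$ has Newton polytope $k\Delta$ and multiplicity exactly $km$ at $\one$. Its coefficient at $x^\beta$ has valuation at most $\psi(\beta)$, with equality for $\beta\in\Lambda$.

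Suppose that all vertices of a cube $\alpha+[0,1]^n$ belong to $\Lambda$. The function $\psi(\beta)+\sum(\beta_i-\alpha_i)(\beta_i-\alpha_i-1)$ is affine in $\beta$. On $\ZZ^n$ it is at least $\psi$, with equality exactly at the vertices of the cube. Hence the cube is a cell. It has no level edge, so it is not a cell of the region of influence.

Let $A^\circ=\{\alpha\mid\alpha+\{0,1\}^n\subset A\}$. If $G\in\cI(A^\circ,km)$, then $x^\varepsilon G\in\cI$ for all $\varepsilon\in\{0,1\}^n$. So the lowest exponent of $G$ gives a cube as above. The number of such cubes is therefore at least
\[
\dim\cI(A^\circ,km)\geq|A^\circ|-r(A,km)=k^n\big(\vol\Delta-\rho(\Delta,m)-o(1)\big).
\]
This is the required upper bound, and Theorem \ref{th_main} gives the lower one.\qed

\subsection{Proof of Theorem \ref{th_plane}}
In characteristic zero, the case $t\leq\frac34\omega$ below is also a consequence of Ito's bound for the Seshadri constant \cite{Ito}.

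\begin{lemma}\label{lem_segment}
If $n=2$, $\omega(\Delta)\geq t$, and $\Delta$ contains a segment of rational slope and lattice length $t$, then $\rho(\Delta,t)=\frac12t^2$.
\end{lemma}

\begin{proof}
Make the segment vertical. The length of a vertical chord is a concave function on an interval of length at least $t$. Hence it is at least $t-s$ on nested intervals of length $s\in[0,t]$. So we can list $kt-O(1)$ columns of $k\Delta$ in such a way that each initial part of the list consists of consecutive columns, and the $i$-th column has at least $kt-i-O(1)$ lattice points.

For $j$ consecutive integers we have $r=\min(j,\lceil s\rceil)$ at multiplicity $s>0$. Thus $\delta_i=i-1$, and Lemma \ref{lem_slices} gives $r(k\Delta,kt)\geq\frac12k^2t^2-O(k)$. The opposite inequality for $\rho$ is trivial.
\end{proof}

Every lattice polygon of minimal lattice width $\omega$ contains a lattice segment of lattice length at least $\frac34(\omega-1)$ \cite{BF}. Applying this to large multiples of $\Delta$, we get $\rho(\Delta,t)=\frac12t^2$ for $t\leq\frac34\omega$.

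By Lemma \ref{lem_body}, $\rho(\Delta,m)=\int_0^mg(t)\,dt$, where $g(t)$ measures a section of $O$. So $g$ is concave on $[0,t_1]$ and zero beyond it, where $t_1=\max_O(y_1+y_2)$. Put $g_0(t)=\min(t,3\omega-3t)$. The bound in the theorem is $\int_0^mg_0$, and $g=g_0$ on $[0,\frac34\omega]$.

If $t_1\geq\omega$, then $g\geq g_0$ on $[0,\omega]$ by concavity. If $t_1<\omega$, then $g-g_0$ is first non-negative and then negative on $(\frac34\omega,\omega)$. In this case
\[
\int_0^\omega(g-g_0)=\area\Delta-\tfrac38\omega^2\geq0
\]
by the inequality of Fejes T\'oth and Makai \cite{FM}. In both cases $\int_0^m(g-g_0)\geq0$ for all $m\leq\omega$, and Theorem \ref{th_main} gives the estimate.

For sharpness, take even $m\leq2j$. The polynomial $W_2^{m/2}(W_2+1)^{j-m/2}$ has multiplicity $m$ at $\one$ and Newton polygon $jT_2$, of width $\omega=2j$. For this polygon $t_1\geq\omega$, as $W_2^j$ shows, and $\area(jT_2)=\int_0^\omega g_0$. Hence $g=g_0$ on $[0,\omega]$, and Theorem \ref{th_opt} applies.\qed

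\subsection{Proof of Theorem \ref{th_width}}
Put $K=\Delta/m$, $w=w_K$ and $\rho(t)=\rho(K,t)$. Then $\omega(K)\geq1$. By Theorem \ref{th_main} it suffices to estimate $\rho(1)$. We first estimate a Laplace transform of $\rho$. Define
\begin{align*}
Z(B)&=\int_0^\infty e^{-t}\rho(B,t)\,dt, & \zeta(c)&=Z(cK),\\
\hat\zeta(s)&=\int_0^\infty e^{-sc}\zeta(c)\,dc, & \Psi(s)&=\iint_{a,b>0}e^{-s(a+b)}Z(aK-bK)\,da\,db .
\end{align*}

\emph{Step 1: symmetrization.} We prove the following analogue of the Rogers--Shephard inequality \cite{RS}:
\begin{equation}\label{eq_RS}
\hat\zeta(s)^2\geq2s\,\hat\zeta(2s)\,\Psi(s).
\end{equation}
For a bounded set $A$ put $Z_k(A)=\int_0^\infty e^{-t}r(A,kt)\,dt$. By \eqref{eq_newton}, $Z_k(A)=\sum e^{-\delta_i/k}$ for any listing of its lattice points. Also $k^{-n}Z_k(kB)\to Z(B)$, uniformly over all translates of $B$. By Lemma \ref{lem_slices}, $Z_k$ is multiplicative on products, and $Z_k(A')\geq\sum e^{-\delta_i/k}Z_k(A'_i)$.

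Take $0=c_0<c_1<\dots<c_l<\min(a,b)$. The bodies $B_j=(a-c_j)K-(b-c_j)K$ decrease with $j$. Consider $kaK\times kbK$ in the unimodular coordinates $(x-y,y)$. Its fiber over any point of $kB_j$ contains a translate of $kc_jK$. List first the lattice points of $kB_l$, then the remaining ones of $kB_{l-1}$, and so on. In the limit, with $Z(B_{l+1})=0$, we obtain
\[
\zeta(a)\zeta(b)\geq\sum_{j=1}^l\zeta(c_j)\big(Z(B_j)-Z(B_{j+1})\big)=\sum_{j=1}^l\big(\zeta(c_j)-\zeta(c_{j-1})\big)Z(B_j).
\]
Refining the partition gives
\[
\zeta(a)\zeta(b)\geq\int_0^{\min(a,b)}Z\big((a-c)K-(b-c)K\big)\,d\zeta(c).
\]
Multiply by $e^{-s(a+b)}$ and integrate over $a,b>0$. Since $\int_0^\infty e^{-2sc}d\zeta(c)=2s\hat\zeta(2s)$, we get \eqref{eq_RS}.

\emph{Step 2: the symmetric estimate.} We prove that
\begin{equation}\label{eq_Psi}
\Psi(s)\geq\frac{n+1}{(s+\pi/2)(s+\pi^2/8)^{n+1}} .
\end{equation}
As in \cite{LX}, consider the symmetric polytope
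\[
S=\conv\big(K\times\{1\},\,-K\times\{-1\}\big)=\{z\in\RR^{n+1}\mid |b_j(z)|\leq1\text{ for all }j\}.
\]
Its section at height $u$ is $S_u=\frac{1+u}2K-\frac{1-u}2K$. The dual norm of $\eta=(\xi,\xi_0)$ is
\begin{equation}\label{eq_norm}
\min\Big\{\sum|\lambda_j|\ \Big|\ \sum\lambda_jb_j=\eta\Big\}=\tfrac12w(\xi)+|\xi_0+o(\xi)|,
\end{equation}
where $o(\xi)$ is the midpoint of the interval $\langle\xi,K\rangle$.

Since $\omega(K)\geq1$, no two points of $U=\{\xi\mid w(\xi)<\pi\}$ are congruent modulo $2\pi\ZZ^n$. Apply Lemma \ref{lem_freq} to $S_u$ and the functions $b_j(\cdot,u)$, and write $\tau=\tau(z,\xi)$ with $z=(x,u)$. For $v>0$ we get
\[
Z(vS_u)\geq\Big(\frac v{2\pi}\Big)^n\int_{S_u}\int_Ue^{-v\tau}\,d\xi\,dx .
\]
Substitute $a=\frac12v(1+u)$ and $b=\frac12v(1-u)$, so that $da\,db=\frac12v\,dv\,du$. Integration over $v$ gives
\begin{equation}\label{eq_Psi1}
\Psi(s)\geq\frac{(n+1)!}{2(2\pi)^n}\int_S\int_U(s+\tau)^{-n-2}\,d\xi\,dz .
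\end{equation}
By \eqref{eq_norm}, $\tau\leq w/2<\pi/2$ on $U$. The functions $\tau$ and $w$ are homogeneous of degree one in $\xi$, and
\[
\int_0^{\pi/w}\frac{v^{n-1}\,dv}{(s+v\tau)^{n+1}}=\frac1{ns}\Big(\frac{sw}\pi+\tau\Big)^{-n}.
\]
So in polar coordinates we find
\begin{equation}\label{eq_Psi2}
\int_U(s+\tau)^{-n-2}\,d\xi\geq\frac1{(s+\pi/2)\,s\,n!}\int_{\RR^n}e^{-sw/\pi-\tau}\,d\xi .
\end{equation}
Now apply Lemma \ref{lem_lens} with $d=n+1$ and $h_0=2s/\pi$. By \eqref{eq_norm}, we have $N_z(\xi,\xi_0)\geq sw/\pi+\tau+h_0|\xi_0+o(\xi)|$. Integrating over $\xi_0$ first, we obtain
\begin{equation}\label{eq_Psi3}
\frac\pi s\int_S\int_{\RR^n}e^{-sw/\pi-\tau}\,d\xi\,dz\geq\Big(\frac{2\pi}{s+\pi^2/8}\Big)^{n+1}.
\end{equation}
Inequalities \eqref{eq_Psi1}--\eqref{eq_Psi3} give \eqref{eq_Psi}.

\emph{Step 3: iteration.} By homogeneity, $\zeta(c)=c^{n+1}\int_0^\infty e^{-ct}\rho(t)\,dt$. Put
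\[
Y(s)=\frac{s^{n+1}\hat\zeta(s)}{n!\,M_n}=\frac{n+1}{M_n}\int_0^\infty\frac{s^{n+1}\rho(t)}{(s+t)^{n+2}}\,dt .
\]
As $s\to\infty$, this tends to $\vol(K)/M_n>0$. By \eqref{eq_RS} and \eqref{eq_Psi},
\[
Y(s)^2\geq Y(2s)\Big(1+\frac\pi{2s}\Big)^{-1}\Big(1+\frac{\pi^2}{8s}\Big)^{-n-1}.
\]
We iterate this inequality and use $\sum_{j\geq0}2^{-j-1}\log(1+2^{-j}x)\leq\log(1+\frac23x)$, which follows from concavity of the logarithm. The result is
\begin{equation}\label{eq_Y}
Y(s)\geq\Big(1+\frac\pi{3s}\Big)^{-1}\Big(1+\frac\theta s\Big)^{-n-1},\qquad\theta=\frac{\pi^2}{12}=0.8224\ldots
\end{equation}
The rest of the proof depends on the fact that $\theta<1$.

\emph{Step 4: inversion.} The function $\rho^{1/n}$ is concave, non-negative and non-decreasing. So there is $\kappa\in[0,1]$ with $\rho(t)\leq\rho(1)(1-\kappa+\kappa t)^n$ for all $t\geq0$. The substitution $u=t/(s+t)$ gives
\[
M_nY(s)\leq\rho(1)(n+1)\int_0^1\big((1-\kappa)(1-u)+\kappa su\big)^ndu=\rho(1)\sum_{j=0}^n(1-\kappa)^j(\kappa s)^{n-j}.
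\]
Put $\mathcal E(s)=(1+\frac\pi{3s})(1+\frac\theta s)$, $R_1=(1-\kappa)(1+\theta/s)$ and $R_2=\kappa(s+\theta)$. By \eqref{eq_Y}, for all $s>0$,
\begin{equation}\label{eq_final}
M_n\leq\rho(1)\,\mathcal E(s)\sum_{j=0}^nR_1^jR_2^{n-j}.
\end{equation}

If $\kappa=0$, let $s\to\infty$ to get $\rho(1)\geq M_n$. If $0<\kappa\leq\theta$, take $s=\theta(1-\kappa)/\kappa\geq1-\theta$; then $R_1=1$ and $R_2=\theta$. If $\kappa>\theta$, take $s=1-\theta$; then $R_1=\frac{1-\kappa}{1-\theta}$ and $R_2=\kappa$. In the last two cases $R_1,R_2\leq1$ and $\min(R_1,R_2)\leq\frac1{2-\theta}$. So the sum in \eqref{eq_final} is at most $\frac{2-\theta}{1-\theta}<7$, while $\mathcal E(s)\leq\mathcal E(1-\theta)<39$. Hence $\rho(1)\geq M_n/300$.

Finally, put $\theta'=0.825$ and $s_0=0.005$. For large $n$ we have $\mathcal E(s)(1+\theta/s)^n\leq(1+\theta'/s)^n$ for all $s\geq s_0$. For such $s$, inequality \eqref{eq_final} then holds without the factor $\mathcal E(s)$ and with $\theta'$ in place of $\theta$. For $\kappa>0$ take $s=\max(s_0,\theta'(1-\kappa)/\kappa)$. Then $R_1\leq1$ and $R_2\leq s_0+\theta'=0.83$, so the sum is less than $6$.\qed

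\section{Discussion}\label{sec_disc}

\subsection{Examples}
The first example shows that multiplicity in the intermediate sense of \cite{K1} does not suffice for our estimates.

\begin{ex}
Put $\phi=0$ on the triangle with vertices $(0,0),(2k,k),(k,2k)$, and $\phi=-1$ at $(1,0),(0,1),(2k,k+1)$. Add the vertices of a very large triangle, with very low values of $\phi$. Every non-empty horizontal section of the extended Newton polyhedron has width at least $2k$. So $P=0$ has multiplicity at least $2k$ in the intermediate sense. Its region of influence consists of four triangles, of total area $\frac32k^2+\frac32k$. For $k\geq4$ this is less than $2k^2$. By Corollary \ref{cor_nef}(1), $P$ is not the tropicalization of a $2k$-fold point.
\end{ex}

The second example shows that Theorem \ref{th_main} fails in mixed characteristic.

\begin{ex}
The polynomial
\[
G=-1+5xy-3x^2y+x^3y-2xy^2-x^2y^2+x^2y^3,
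\]
known from the study of negative curves \cite{Kur}, has a triple point at $\one$. Over $\QQ_2$ consider $F=G+2^Nx^{-4}(x+y-2)^3$ for large $N$. The cell $d(P)$ is the triangle $(0,0),(3,1),(2,3)$, and two of its sides lie on $\partial\Delta$. The third side is shared with the cell $(0,0),(2,3),(1,2)$, whose other sides are not level. So $\area(\Inf(P))=\frac72+\frac12=4$. But $\Delta$ contains a translate of $3\cdot\conv(0,e_1,e_2)$, so $\rho(\Delta,3)=\frac92$ in every characteristic.
\end{ex}

\subsection{The constant in higher dimension}
Only Theorem \ref{th_width} requires characteristic zero.

\begin{rem}
In positive characteristic, $\omega(\Delta)\geq m$ still implies $\vol(\Inf(P))\geq(m/2n)^n$. Indeed, $B=\frac{2n}m\Delta$ has width at least $2n$, so $B+\ZZ^n=\RR^n$ by the flatness theorem of Wang and Xue \cite{WX}. Let $q$ be a power of the characteristic. Then $qB$ meets every class of $\ZZ^n/q\ZZ^n$. So the polynomials supported in $qB$ map onto the $q^n$-dimensional quotient by the ideal generated by the $x_i^q-1=(x_i-1)^q$. This ideal contains every polynomial of multiplicity at least $nq$ at $\one$. Hence $\rho(B,n)\geq1$, that is, $\rho(\Delta,m/2)\geq(m/2n)^n$.
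\end{rem}

Theorems \ref{th_main} and \ref{th_opt} give the asymptotically optimal bound for each polytope. The minimum of this bound over all polytopes of width at least $m$ is known exactly for $n=2$. For $n\geq3$ we have determined it only up to an absolute factor, and only in characteristic zero.

{\bf Question}: does $\omega(\Delta)\geq m$ always imply $\rho(\Delta,m)\geq M_nm^n$? A positive answer would strengthen Makai's inequality and show that Example \ref{ex_simplex} is extremal in every dimension.

\begin{thebibliography}{99}
\bibitem{AI} F.~Ambro and A.~Ito, Successive minima of line bundles, arXiv:1901.09341.
\bibitem{BF} I.~B\'ar\'any and Z.~F\"uredi, On the lattice diameter of a convex polygon, \emph{Discrete Math.} 241 (2001), 41--50.
\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{DT} A.~Dickenstein and L.~F.~Tabera, Singular tropical hypersurfaces, arXiv:1012.5812.
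\bibitem{FM} L.~Fejes T\'oth and E.~Makai, Jr., On the thinnest non-separable lattice of convex plates, \emph{Studia Sci. Math. Hungar.} 9 (1974), 191--193.
\bibitem{Ito} A.~Ito, A note on Seshadri constants, Gromov widths of toric surfaces and lattice widths of polygons, arXiv:2404.06026.
\bibitem{K1} N.~Kalinin, The Newton polygon of a planar singular curve and its subdivision, arXiv:1306.4688.
\bibitem{K2} N.~Kalinin, Tropical approach to Nagata's conjecture in positive characteristic, arXiv:1310.6684.
\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.
\bibitem{Kur} K.~Kurano, Equations of negative curves of blow-ups of Ehrhart rings by rational convex polygons, \emph{J. Algebra} 590 (2022).
\bibitem{Lan} H.~J.~Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \emph{Acta Math.} 117 (1967), 37--52.
\bibitem{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, Convex bodies associated to linear series, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 783--835.
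\bibitem{LX} Y.~Lian and F.~Xue, A note on consequences of Mahler's inequalities, arXiv:2610.34396.
\bibitem{MMS1} H.~Markwig, T.~Markwig and E.~Shustin, Tropical curves with a singularity in a fixed point, arXiv:0909.1827.
\bibitem{MMS2} H.~Markwig, T.~Markwig and E.~Shustin, Tropical surface singularities, arXiv:1106.2676.
\bibitem{OAI} OpenAI, The symmetric Mahler conjecture and its equality cases, preprint, September 2026, github.com/openai/math.
\bibitem{RS} C.~A.~Rogers and G.~C.~Shephard, Convex bodies associated with a given convex body, \emph{J. London Math. Soc.} 33 (1958), 270--281.
\bibitem{WX} J.~Wang and F.~Xue, The flatness and subspace flatness conjectures, arXiv:2612.28987.
\end{thebibliography}

\end{document}
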